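\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\begin{document}

\title[Periodic derivations and cubes]{Periodic derivations of Lie algebras and cubes of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B40; Secondary 17B30, 17B70}

\begin{abstract}
We give a short proof of the theorem of Burde and Moens that three properties of a
finite-dimensional complex Lie algebra are equivalent: having a periodic derivation, having a
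hexagonal grading, and having a pair of mutually inverse derivations. The proof rests on the fact
that a nonzero bracket changes the sign of the cube of an eigenvalue. This gives both two-step
nilpotency and a formula for the grading. The same method answers a question of Burde and Moens
on prederivations.
\end{abstract}

\maketitle

\section{Introduction}

An invertible derivation places strong restrictions on a finite-dimensional Lie algebra. In
characteristic zero it forces nilpotency, by a theorem of Jacobson \cite{JAC}. More can be said if
the derivation is {\it periodic}, that is, if one of its positive powers is the identity. Kostrikin and
Kuznetsov \cite{KK} found that the algebra is then abelian unless six divides the order. Burde and
Moens \cite{BM} settled the remaining case over $\C$. Their main result, \cite[Theorem 3.10]{BM},
says that the following are equivalent: there is a periodic derivation; there is a hexagonal
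grading; there is a nonsingular derivation whose inverse is also a derivation. They also showed that
the nilpotency class is then at most two. In \cite{BM2} they extended this bound to other fields by
means of resultants. The only proof of the equivalence known to us is the original one.

That proof starts from a geometric lemma on the unit circle and a corollary on six roots of unity.
It introduces an auxiliary class of {\it triangular} gradings, and reaches it separately from
periodic derivations and, after passing to semisimple parts, from mutually inverse derivations.
Its longest step decomposes a triangularly graded algebra into a direct sum of hexagonally graded
ideals.

The purpose of this note is to prove the theorem without these steps. Two of the three implications
become immediate, one of them by complex conjugation. For the third we observe that a nonzero
bracket of generalized eigenvectors with eigenvalues $\la,\mu$ forces
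\[
\la^3=\mu^3=-(\la+\mu)^3 .
\]
The minus sign shows at once that commutators are central. Dividing $\la$, $\mu$ and $\la+\mu$ by
one and the same cube root of $\la^3$ then produces the hexagonal grading. The argument uses only
the generalized eigenspace decomposition and the Leibniz and Jacobi identities. It does not depend
on any result of the papers cited above.

Several ingredients are not new. From \cite{BM} we keep the eigenspace grading, the equation
$\la^{-1}+\mu^{-1}=(\la+\mu)^{-1}$, and the choice of a graded complement to the commutator.
Eigenvalues are also grouped by their cubes in the proof of \cite[Proposition 3.7]{BM}. An operator
form of the equation, $[Dx,Dy]=D^2[x,y]$, appears in work of Basdouri, Peyghan and Sadraoui
\cite{BPS}. Applying an additive function to the eigenvalues of an operator is a classical device,
familiar from the proof of Cartan's criterion \cite[\S 4.3]{HUM}. What we add is the use of the
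sign of the cube, and the formula \eqref{degree}, which replaces the decomposition into ideals.

The proof is contained in sections 2 and 3. The last section is an application of the method to
prederivations, and is not needed for the main theorem.

\section{Periodic derivations}

All Lie algebras are complex and of finite dimension. Let $D$ be a derivation of $\Lg$, and let
$\Lg=\bigoplus_\la \Lg_\la$ be the decomposition into generalized eigenspaces of $D$. Taking $n$
large in the Leibniz formula
\[
(D-\la-\mu)^n[x,y]=\sum_{k=0}^n\binom{n}{k}\,[(D-\la)^kx,(D-\mu)^{n-k}y]
\]
gives the standard inclusion
\begin{equation}\label{graded}
[\Lg_\la,\Lg_\mu]\subseteq \Lg_{\la+\mu}.
\end{equation}
If $D$ is nonsingular, then $\Lg_0=0$, and $\Lg_\la$ is also the generalized eigenspace of $D^{-1}$
for $\la^{-1}$, because $D^{-1}-\la^{-1}=-\la^{-1}D^{-1}(D-\la)$.

\begin{prop}\label{conj}
If $D$ is a derivation with $D^m=\id$ for some $m\ge 1$, then $D^{-1}$ is a derivation.
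\end{prop}

\begin{proof}
The map $D$ is diagonalizable with eigenvalues of modulus one, so $D^{-1}$ acts on $\Lg_\la$ as the
complex conjugate $\bar\la$. For $x\in\Lg_\la$ and $y\in\Lg_\mu$ we get
$D^{-1}[x,y]=(\bar\la+\bar\mu)[x,y]=[D^{-1}x,y]+[x,D^{-1}y]$.
\end{proof}

\begin{lem}\label{cubes}
Let $D$ and $D^{-1}$ be derivations. If $[\Lg_\la,\Lg_\mu]\neq 0$, then
\[
\la^3=\mu^3=-(\la+\mu)^3\neq 0 .
\]
\end{lem}

\begin{proof}
Apply \eqref{graded} to $D$ and to $D^{-1}$. This shows that $\la+\mu\ne 0$, and that
$[\Lg_\la,\Lg_\mu]$ lies in the generalized eigenspaces of $D^{-1}$ for both $(\la+\mu)^{-1}$ and
$\la^{-1}+\mu^{-1}$. These two numbers are therefore equal, so that $(\la+\mu)^2=\la\mu$. Hence
$(X-\la)(X-\mu)(X+\la+\mu)=X^3+\la\mu(\la+\mu)$, and the roots $\la$, $\mu$, $-(\la+\mu)$ of this
polynomial have the same cube.
\end{proof}

\begin{prop}\label{central}
If $D$ and $D^{-1}$ are derivations of $\Lg$, then $[\Lg,\Lg]$ is central.
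\end{prop}

\begin{proof}
Let $x\in\Lg_\la$, $y\in\Lg_\mu$, $z\in\Lg_\nu$ with $[x,y]\ne0$, and put $t=\la^3=\mu^3$. By
Lemma \ref{cubes}, two generalized eigenspaces commute if their eigenvalues have different cubes.
If $\nu^3\neq t$, then $z$ commutes with $x$ and $y$, hence with $[x,y]$ by the Jacobi identity.
If $\nu^3=t$, then $z$ commutes with $[x,y]\in\Lg_{\la+\mu}$, because $(\la+\mu)^3=-t\neq t$.
\end{proof}

\section{Gradings}

\begin{defi}\label{hex}
A {\it hexagonal grading} of $\Lg$ is a vector space decomposition
$\Lg=\bigoplus_{\zeta^6=1}\Lh_\zeta$ such that $[\Lh_\zeta,\Lh_\eta]\subseteq\Lh_{\zeta+\eta}$ for
all $\zeta,\eta$, and such that $\Lh_\zeta$ is central whenever $\zeta^3=-1$. Here $\Lh_\xi=0$ if
$\xi^6\neq1$.
\end{defi}

\begin{rem}
This is \cite[Definition 3.1]{BM}, whose indices $\al$, $\be$, $\ga$, $\al+\be$, $\al+\ga$,
$\be+\ga$ are taken with $(\al,\be,\ga)=(1,\om,\om^2)$ and $\om=e^{2\pi i/3}$. Replacing $\zeta$ by
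$-\zeta$ gives the form stated in \cite[Remark 3.3]{BM}. Sixth roots of unity are the indices used
in the proof given there, and arbitrary indices cannot be allowed. For instance,
$(\al,\be,\ga)=(1,2,4)$ would admit the algebra $[x_1,x_2]=x_3$, $[x_1,x_3]=x_4$ of class three,
with degrees $1,1,2,3$.
\end{rem}

\begin{thm}[Burde--Moens]\label{main}
Let $\Lg$ be a finite-dimensional complex Lie algebra. The following conditions are equivalent,
and they imply $[\Lg,[\Lg,\Lg]]=0$.
\begin{itemize}
\item[(1)] Some derivation of $\Lg$ is periodic.
\item[(2)] There is a hexagonal grading of $\Lg$.
\item[(3)] There is a nonsingular derivation $D$ of $\Lg$ such that $D^{-1}$ is a derivation.
\end{itemize}
\end{thm}

\begin{proof}
$(2)\Rightarrow(1)$. Multiplication by $\zeta$ on each $\Lh_\zeta$ is a derivation whose sixth power
is the identity.

$(1)\Rightarrow(3)$. This is Proposition \ref{conj}.

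$(3)\Rightarrow(2)$. The commutator $[\Lg,\Lg]$ is central by Proposition \ref{central}. By
\eqref{graded} it is the sum of the spaces $W_\la=[\Lg,\Lg]\cap\Lg_\la$. Choose complements,
$\Lg_\la=V_\la\oplus W_\la$. Fix any cube root $r(t)$ of each $t\in\C^\times$, and set
\begin{equation}\label{degree}
\deg V_\la=\frac{\la}{r(\la^3)},\qquad \deg W_\la=\frac{\la}{r(-\la^3)} .
\end{equation}
The first number has cube $1$ and the second has cube $-1$. Let $\Lh_\zeta$ be the sum of those
$V_\la$ and $W_\la$ which have degree $\zeta$. Then $\Lg=\bigoplus_{\zeta^6=1}\Lh_\zeta$, and
$\Lh_\zeta$ is central for $\zeta^3=-1$. The only brackets to check are the nonzero ones of the form
$[V_\la,V_\mu]\subseteq W_{\la+\mu}$. For these, Lemma \ref{cubes} gives
$\la^3=\mu^3=-(\la+\mu)^3=:t$, so that
\[
\deg V_\la+\deg V_\mu=\frac{\la}{r(t)}+\frac{\mu}{r(t)}=\frac{\la+\mu}{r(t)}=\deg W_{\la+\mu}.
\qedhere
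\]
\end{proof}

The known results on orders, from \cite{KK} and \cite[Corollaries 3.11, 3.12]{BM}, follow as well.

\begin{cor}
Suppose that $\Lg$ is nonabelian and has a periodic derivation. Then the orders of its periodic
derivations are exactly the positive multiples of six.
\end{cor}

\begin{proof}
Let $D$ be a derivation of order $m$, and choose $\la,\mu$ with $[\Lg_\la,\Lg_\mu]\ne0$. Then
$q=(\la+\mu)/\la$ satisfies $q^m=1$. By Proposition \ref{conj} and Lemma \ref{cubes} we have
$q^3=-1$ and $(q-1)^3=1$. So $q$ is a primitive sixth root of unity, and $6\mid m$.
Conversely, the proof of Theorem \ref{main} gives a derivation $E$ with $E^6=\id$. Let $\zeta$ be
an eigenvalue of $E$, and let $\xi$ be a primitive $6k$-th root of unity. The derivation
$\xi\zeta^{-1}E$ has the eigenvalue $\xi$, and its $6k$-th power is the identity. Hence it has
order $6k$.
\end{proof}

\section{Periodic prederivations}

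A {\it prederivation} of $\Lg$ is an endomorphism $P$ which satisfies
\[
P[x,[y,z]]=[Px,[y,z]]+[x,[Py,z]]+[x,[y,Pz]]
\]
for all $x,y,z\in\Lg$. In \cite[Remark 5.6]{BM} the implication $(1)\Rightarrow(2)$ below is noted,
and its converse is left open. We are not aware of an earlier answer.

\begin{prop}
The following conditions on $\Lg$ are equivalent.
\begin{itemize}
\item[(1)] Some prederivation of $\Lg$ is periodic.
\item[(2)] There is a nonsingular prederivation $P$ such that $P^{-1}$ is a prederivation.
\item[(3)] There is a prederivation $Q$ with $Q^2=\id$.
\end{itemize}
\end{prop}

\begin{proof}
Clearly $(3)$ implies $(1)$. The generalized eigenspaces of a prederivation satisfy
$[\Lg_\la,[\Lg_\mu,\Lg_\nu]]\subseteq\Lg_{\la+\mu+\nu}$, by the Leibniz formula for three factors.
So $(1)$ implies $(2)$ by complex conjugation, as in Proposition \ref{conj}.

Assume $(2)$, and let $[\Lg_\la,[\Lg_\mu,\Lg_\nu]]\neq0$. Applying the inclusion to $P$ and to
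$P^{-1}$ gives $(\la+\mu+\nu)(\la^{-1}+\mu^{-1}+\nu^{-1})=1$. After clearing denominators this reads
\[
(\la+\mu)(\mu+\nu)(\nu+\la)=0 .
\]
So two of the numbers $\la,\mu,\nu$ cancel, and the third equals $\la+\mu+\nu$. Choose a function
$s\colon\C^\times\to\{\pm1\}$ with $s(-t)=-s(t)$ for all $t$. Then
$s(\la+\mu+\nu)=s(\la)+s(\mu)+s(\nu)$ for all such triples. Hence multiplication by $s(\la)$ on
each $\Lg_\la$ is a prederivation $Q$ with $Q^2=\id$.
\end{proof}

\end{document}
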